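\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Dirac Operators with Optimally Thin Spectra]{Limit-Periodic Dirac Operators with Optimally Thin Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how thin the spectrum of a limit-periodic Dirac operator can be. Let $h$ be a gauge function. If $\int_0^1 h(r)\,dr/r<\infty$, then for a dense set of limit-periodic data every bounded part of the spectrum is covered by $o(1/h(r))$ intervals of length $r$ as $r\downarrow0$. If the integral diverges, no bounded data have this property. In particular, a dense set of limit-periodic Dirac operators have purely singular continuous spectrum of zero upper box-counting dimension and zero packing dimension. This strengthens results of Eichinger, Fillman, Gwaltney, and Luki\'c, whose examples have packing dimension one. We also find all gauges whose Hausdorff measure generically vanishes on the spectrum.
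\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the size of the spectrum of the Dirac operator
\[
\Lambda_\varphi=\begin{bmatrix} i&0\\0&-i\end{bmatrix}\frac{d}{dx}+\begin{bmatrix}0&\varphi(x)\\ \overline{\varphi(x)}&0\end{bmatrix},\qquad \varphi\in L^\infty(\bbR,\bbC),
\]
which is self-adjoint on $H^1(\bbR,\bbC^2)$. We write $\Sigma(\varphi)=\sigma(\Lambda_\varphi)$ and $\Sigma_R(\varphi)=\Sigma(\varphi)\cap[-R,R]$.

The space $\LP(\bbR,\bbC)$ of \emph{limit-periodic} functions is the uniform closure of the continuous periodic functions. The periods may also be prescribed. Given positive numbers $\mathbf q=(q_j)$ with $q_{j+1}/q_j\in\{2,3,\dots\}$, let $\LP(\mathbf q)$ be the closure of the continuous functions that have some $q_j$ as a period. Throughout, $\calX$ denotes either $\LP(\bbR,\bbC)$ or any one of the spaces $\LP(\mathbf q)$. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\calX$.

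Eichinger, Fillman, Gwaltney, and Luki\'c \cite{EFGL} proved that for generic $\varphi\in\LP(\bbR,\bbC)$ the spectrum is purely singular continuous and is a \emph{generalized Cantor set} (closed, perfect, and nowhere dense) of zero Lebesgue measure. For a dense set of $\varphi$, they obtained zero Hausdorff dimension and zero lower box-counting dimension. Their work belongs to a line that begins with Avila \cite{Avila} and includes continuum Schr\"odinger operators \cite{DFL,DFG}, Jacobi matrices \cite{DFW}, and word models \cite{FGH,FL}. These results control the spectrum along a sparse sequence of scales. At the scales in between it can be very large: we will see that the examples of \cite{EFGL} have upper box-counting dimension one.

Our main result controls all scales, with the best possible bound. Let $N(S,r)$ be the least number of closed intervals of length $r$ that cover $S\subseteq\bbR$. A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$, and $\calH^h$ is the corresponding Hausdorff measure.

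\begin{theorem}\label{t:main}
Let $h$ be a gauge such that
\begin{equation}\label{eq:dini}
\int_0^1 h(r)\,\frac{dr}{r}<\infty .
\end{equation}
For a dense set of $\varphi\in\calX$, the set $\Sigma(\varphi)$ is a generalized Cantor set, the spectral type of $\Lambda_\varphi$ is purely singular continuous, and
\begin{equation}\label{eq:main}
\lim_{r\downarrow0}h(r)\,N(\Sigma_R(\varphi),r)=0\qquad\text{for every }R>0.
\end{equation}
\end{theorem}

The choice $1/h(r)=\log\frac1r\cdot\log\log\frac1r\cdot(\log\log\log\frac1r)^2$ for small $r$ gives the following.

\begin{coro}\label{c:box}
For a dense set of $\varphi\in\calX$, the spectrum is purely singular continuous and
\[
N(\Sigma_R(\varphi),r)=o\Big(\log\tfrac1r\,\big(\log\log\tfrac1r\big)^{1+\varepsilon}\Big)\qquad\text{for all }R,\varepsilon>0.
\]
In particular, every $\Sigma_R(\varphi)$ has zero upper box-counting dimension, and $\Sigma(\varphi)$ has zero packing dimension.
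\end{coro}

Condition \eqref{eq:dini} cannot be weakened, even if one asks for a single bounded $\varphi$. For instance, $\varepsilon=0$ is impossible in Corollary~\ref{c:box}.

\begin{theorem}\label{t:lower}
Let $\varphi\in L^\infty(\bbR,\bbC)$, let $R>\|\varphi\|_\infty$, and let $h$ be a gauge.
\begin{enumerate}
\item[(a)] If \eqref{eq:dini} fails, then $\limsup_{r\downarrow0}h(r)N(\Sigma_R(\varphi),r)=\infty$.
\item[(b)] If $\liminf_{r\downarrow0}h(r)\log\frac1r>0$, then $\calH^h(\Sigma_R(\varphi))=\infty$.
\end{enumerate}
\end{theorem}

Nor can ``dense'' be replaced by ``generic'' in Corollary~\ref{c:box}. The generic behavior is as follows; part (a) is sharp by Theorem~\ref{t:lower}(b).

\begin{theorem}\label{t:generic}
\mbox{}
\begin{enumerate}
\item[(a)] Let $h$ be a gauge with $\liminf_{r\downarrow0}h(r)\log\frac1r=0$. For generic $\varphi\in\calX$, one has $\liminf_{r\downarrow0}h(r)N(\Sigma_R(\varphi),r)=0$ for all $R$, and hence $\calH^h(\Sigma(\varphi))=0$.
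\item[(b)] For generic $\varphi\in\calX$, the set $\Sigma(\varphi)$ has packing dimension one.
\end{enumerate}
\end{theorem}

The main contribution is Theorem~\ref{t:main}; the other two theorems have close precedents. Theorem~\ref{t:lower} is a local form of the non-polarity of the spectrum, proved for Dirac operators in \cite{EGL}, and its proof follows the idea of Craig and Simon \cite{CS}. See \cite{DF} for a discussion of this obstruction. Sharp logarithmic statements in the spirit of Theorem~\ref{t:generic}(a) are known for the density of states of discrete limit-periodic operators \cite{GK} and for the almost Mathieu operator \cite{ALSZ}. A discrete counterpart of Theorem~\ref{t:generic}(b) follows from \cite{CdO}. For discrete Schr\"odinger operators at large coupling, the KAM constructions of Craig \cite{Craig} and P\"oschel \cite{Poschel} allow one to prescribe the spectrum subject to a small divisor condition, and so can produce sets that are thin at all scales. They apply neither near arbitrary periodic data nor on an unbounded range of energies. To our knowledge, no dense set of limit-periodic operators with spectra of zero upper box-counting dimension was previously known in any model. We do not treat CMV matrices or quasi-periodic data.

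We now describe the proof of Theorem~\ref{t:main}. In place of large jumps in the period, we double it at every step. At period about $2^n$, a perturbation of size $e^{-\tau_n}$ separates the eigenvalues of the two copies. This lowers the exponential growth rate of the transfer matrices by only $O(\tau_n/2^n)$. As long as the rate stays positive, about $2^n$ intervals of length $e^{-\tau_n}$ cover the spectrum in a given window. Condition \eqref{eq:dini} is what makes these losses summable.

Two difficulties remain. First, as stressed in \cite{EFGL}, a translation of the spectrum is not a small perturbation of $\varphi$. However, a very small scalar potential with mean zero over a period is gauge equivalent to a small perturbation of $\varphi$. We choose it at random. We then use the fact that in one dimension a cluster of eigenvalues forces two disjoint intervals to be resonant, an idea due to Klopp \cite{Klopp}.

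Second, growth must be created in larger and larger energy windows without spoiling any scale in the old window. As in \cite{Avila,EFGL}, we concatenate finitely many words whose gaps cover the new window. The new point is a version of the gap-opening argument of \cite{EFGL} (see also \cite{FGH}) in which the number of words does not depend on the word being perturbed. We can therefore postpone the operation until that number is negligible.

Section~\ref{sec:prep} develops the estimates for period doubling. Theorem~\ref{t:main} is proved in Section~\ref{sec:proofs}, and Theorems~\ref{t:lower} and \ref{t:generic} in Section~\ref{sec:sharp}.

\section{Preparatory Work}\label{sec:prep}

\subsection{Generalities}
We use three known facts; see \cite[Proposition~2.5, Theorems~2.6 and 2.13]{EFGL} and \cite{LS}.
\begin{enumerate}
\item[(A)] $\Sigma(\varphi)$ lies in the closed $\|\varphi-\psi\|_\infty$-neighborhood of $\Sigma(\psi)$.
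\item[(B)] Let $\psi$ be periodic, and let $D$ be the trace of the transfer matrix over a period. Then $\Sigma(\psi)=\{\lambda\in\bbR:|D(\lambda)|\le2\}$ is a union of intervals, each of which $D$ maps onto $[-2,2]$. For $\lambda\in\Sigma(\psi)$, some nonzero solution of $\Lambda_\psi U=\lambda U$ has periodic norm $\|U(x)\|$.
\item[(C)] (Gordon lemma.) If $T_k\to\infty$ and $\varphi(x\pm T_k)=\varphi(x)$ for $0\le x<T_k$, then $\Lambda_\varphi$ has no eigenvalues.
\end{enumerate}

Fix $M\ge1$. The constants $C,C_0,C_1,\dots$ depend only on $M$, and $C$ may change from line to line. A \emph{word} is a piecewise continuous function $w:[0,T]\to\bbC$ with $T\in\bbN$ and $\|w\|:=\sup_x|w(x)|\le M$. Its length is $|w|=T$. We write $uv$ for the concatenation of $u$ followed by $v$, $w^k$ for $k$ copies of $w$, and $w^\infty$ for the periodic extension of $w$ to $\bbR$. A word \emph{contains} its restrictions to intervals with integer endpoints, which we call \emph{subwords}.

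The eigenvalue equation for a word $w$ reads
\begin{equation}\label{eq:ode}
U'=\begin{bmatrix}-iz& iw\\ -i\overline w& iz\end{bmatrix}U .
\end{equation}
Let $A_z(y,x,w)$ be its transfer matrix from $x$ to $y$, and put $A_z(w)=A_z(|w|,0,w)$. These matrices have determinant one and belong to $\mathrm{SU}(1,1)$ for real $z$. Every nonzero solution obeys
\begin{gather}
\big|(\log\|U\|)'\big|\le|\Im z|+M,\label{eq:gronwall}\\
(|U_1|^2-|U_2|^2)'=2\Im z\,\|U\|^2.\label{eq:flux}
\end{gather}
Suppose that $|u|=|w|=T$, that $\|A_\lambda(y,x,w)\|\le Q$ for all $x,y$, and that $\|u-w\|+|z-\lambda|\le\varepsilon\le1/(QT)$. Iterating the variation of parameters formula gives
\begin{equation}\label{eq:dyson}
\|A_z(u)-A_\lambda(w)\|\le Q(e^{\varepsilon QT}-1)\le2\varepsilon Q^2T .
\end{equation}

Let $H_w$ be the Dirac operator on $[0,T]$ with data $w$ and boundary condition $f_1=f_2$ at both ends. We also consider $H_w+V$, where $V$ is a bounded real scalar potential. For real $\lambda$, the solution with $U(0)=(1,1)^\top$ has the form $U=|U_1|(e^{-i\vartheta},e^{i\vartheta})^\top$, where the Pr\"ufer angle $\vartheta(x,\lambda)$ satisfies
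\begin{equation}\label{eq:prufer}
\vartheta'=\lambda-V-\Re(we^{2i\vartheta}),\qquad\vartheta(0,\lambda)=0.
\end{equation}
The flow of this equation preserves order and commutes with adding $\pi$, and $\vartheta(T,\lambda)$ is strictly increasing in $\lambda$. The eigenvalues are simple, and the $j$th one, $j\in\bbZ$, solves $\vartheta(T,\lambda)=j\pi$. By comparison, it moves by at most $\|u-w\|$ when $w$ is replaced by $u$. For $V=0$ we have $|\vartheta(T,\lambda)-\lambda T|\le\|w\|T$. Hence $H_w$ has at most $CRT$ eigenvalues in $[-R,R]$ for $R\ge1$.

\subsection{Growth at Complex Energies}
For $\Im z\ge0$, write
\[
A_z(w)=\begin{bmatrix}a_w&b_w\\c_w&d_w\end{bmatrix},\qquad \ell_w(z)=\log|a_w(z)|.
\]
By \eqref{eq:flux}, $|a_w|^2-|c_w|^2\ge1$, and $a_w+\zeta b_w\neq0$ for $|\zeta|<1$. Thus $|b_w|,|c_w|\le|a_w|$. Since the determinant is one, $|d_w|\le2|a_w|$. Therefore
\begin{equation}\label{eq:ell}
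0\le\ell_w(z)\le(\Im z+M)|w|,\qquad \|A_z(w)\|\le3e^{\ell_w(z)}.
\end{equation}
The next lemma is a finite-volume Thouless formula.

\begin{lemma}\label{l:thouless}
For each word $w$ of length $T$, there is a positive measure $\nu_w$ on $\bbR$ such that
\begin{equation}\label{eq:thouless}
\partial_y\ell_w(\lambda+iy)=\int\frac{y\,d\nu_w(t)}{(t-\lambda)^2+y^2},\qquad \lambda\in\bbR,\ y>0.
\end{equation}
For every compact interval $J$,
\begin{equation}\label{eq:nu}
\big|\nu_w(J)-\#(\sigma(H_w)\cap J)\big|\le2,\qquad \big|\pi\nu_w(J)-|J|T\big|\le2\|w\|T+\pi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Im z\geq0$, and let $U,\widetilde U$ solve \eqref{eq:ode} with $U(0)=(1,0)^\top$ and $\widetilde U(T)=(0,1)^\top$. The Wronskian $U_1\widetilde U_2-U_2\widetilde U_1$ is constant and equals $a_w$. Differentiating the Wronskian of $\partial_zU$ and $\widetilde U$ in $x$ gives $\partial_za_w=-i\int_0^T(U_1\widetilde U_2+U_2\widetilde U_1)\,dx$. Hence
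\[
F(z):=\Re\frac{i\,\partial_za_w}{a_w}=\int_0^T\Re\frac{1+\zeta(x)}{1-\zeta(x)}\,dx,\qquad \zeta=\frac{U_2\widetilde U_1}{U_1\widetilde U_2}.
\]
By \eqref{eq:flux}, $|\zeta|<1$. So $F=\partial_y\ell_w$ is positive and harmonic in the upper half-plane, and it is continuous up to $\bbR$. Its Herglotz representation has no linear term, by \eqref{eq:ell}. This gives \eqref{eq:thouless} with $d\nu_w=\pi^{-1}F(t)\,dt$.

On $\bbR$ we have $F=-\partial_\lambda\arg a_w$ and $|b_w|<|a_w|$. Since $\vartheta(T,\lambda)=-\arg(a_w+b_w)$, the increment of $\vartheta(T,\cdot)$ over $J$ differs from $\pi\nu_w(J)$ by less than $\pi$. This gives \eqref{eq:nu}.
\end{proof}

\begin{lemma}\label{l:basic}
Let $z=\lambda+i\eta$ with $\lambda\in\bbR$ and $0<\eta\le1$.
\begin{enumerate}
\item[(a)] $\ell_{uv}(z)\ge\ell_u(z)+\ell_v(z)-\log(1/\eta)-C$.
\item[(b)] If $\|u-w\|\le\eta/3$, then $\ell_u(z)\ge\frac12\ell_w(z)$.
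\item[(c)] $\|A_\lambda(y,x,w)\|\le C\eta^{-1}e^{2\ell_w(z)}$ for all $x,y\in[0,|w|]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, $U$ is the solution at energy $z$ with $U(0)=(1,0)^\top$.

(a) Integrate \eqref{eq:flux} over the word $u$, keep only the last unit interval, and use \eqref{eq:gronwall}. This gives $|a_u|^2-|c_u|^2\ge C^{-1}\eta|a_u|^2$. Therefore
\[
|a_{uv}|=|a_va_u+b_vc_u|\ge|a_v|(|a_u|-|c_u|)\ge(2C)^{-1}\eta\,|a_u||a_v|.
\]

(b) For $\zeta\in\bbC$, replace $w$ and $\overline w$ in \eqref{eq:ode} by $w+\zeta(u-w)$ and $\overline w+\zeta(\overline u-\overline w)$, respectively. This changes the right side of \eqref{eq:flux} by at most $2|\zeta|\,\|u-w\|\,\|U\|^2$, so that side remains nonnegative for $|\zeta|<3$. Hence $\log|U_1(|w|)|$ is a nonnegative harmonic function of $\zeta$ in this disk. Harnack's inequality at $\zeta=1$ gives the claim.

(c) By \eqref{eq:flux}, $2\eta\int_0^{|w|}\|U\|^2\le|a_w(z)|^2$. So $\|U(x)\|^2\le C\eta^{-1}e^{2\ell_w(z)}$ for all $x$, by \eqref{eq:gronwall}. The proofs of \eqref{eq:ell} and \eqref{eq:thouless} do not require integer length. Applied on $[0,x]$, they give $\|A_\lambda(x,0,w)\|\le3|U_1(x)|$, because $\ell$ increases with the imaginary part. Finally, $\|A^{-1}\|=\|A\|$ when $\det A=1$.
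\end{proof}

\subsection{Separating Eigenvalues}
The next lemma says that, after a small perturbation, little growth is lost on approaching the real axis. It is essential that the bound in \eqref{eq:descent} does not depend on the length of the word.

\begin{lemma}\label{l:separate}
There is $C_0\ge1$ with the following property. Let $w$ be a word of length $T$, let $R\ge1$ and $0<\delta\le1$, and put $\rho=\delta/(C_0R^2T^6)$. There is a word $\widetilde w=e^{-2i\alpha}w$, with $\alpha$ real, continuous, and zero at $0$ and $T$, such that $\|\widetilde w-w\|\le\delta$ and
\begin{equation}\label{eq:descent}
\partial_y\ell_u(\lambda+iy)\le C_0/y\qquad\text{whenever }\|u-\widetilde w\|\le\rho,\ |\lambda|\le R,\ 0<y\le\rho.
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta_1=\delta/(2MT)$ and $J_0=[-R-2,R+2]$. Let $V=\omega_k$ on $[k-1,k)$, where $\omega_1,\dots,\omega_T$ are independent and uniform in $[0,\delta_1]$. For an integer $1\le k<T$, let $E^-_{k,j}$ and $E^+_{k,j}$ be the $j$th eigenvalues of $\Lambda_w+V$ on $[0,k]$ and on $[k,T]$, with the boundary conditions above. By \eqref{eq:prufer}, they can lie in $J_0$ only if $|j|\le CRT$.

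We use the diagonal shift argument of Stollmann \cite{Stollmann}. Adding $t$ to each of $\omega_1,\dots,\omega_k$ adds $t$ to $E^-_{k,j}$ and does not change $E^+_{k,j'}$. The cube $[0,\delta_1]^k$ is swept out, with Jacobian one, by segments in the direction $(1,\dots,1)$ that start on its $k$ faces through the origin. Hence
\[
\mathbb P\big(|E^-_{k,j}-E^+_{k,j'}|\le\rho_1\big)\le2k\rho_1/\delta_1\qquad\text{for }\rho_1>0.
\]
Take $\rho_1=\delta/(CR^2T^5)$ with $C$ large, and sum over $k,j,j'$. The total is less than one. We may thus fix $V$ so that, for every $k$, no interval $J\subseteq J_0$ of length at most $\rho_1$ contains both some $E^-_{k,j}$ and some $E^+_{k,j'}$.

We claim that each such interval $J=[\lambda_1,\lambda_2]$ contains at most $C$ eigenvalues of $H_w+V$. Put $\Delta(x)=\vartheta(x,\lambda_2)-\vartheta(x,\lambda_1)$. Then $|\Delta'|\le1+2M$, and it suffices to bound $\Delta(T)$. If $\Delta(k)<\pi$ for all integers $k<T$, then $\Delta(T)\le\pi+1+2M$. Otherwise, let $k$ be the first integer with $\Delta(k)\ge\pi$. Then $\Delta(k)\le\pi+1+2M$, and $J$ contains some $E^-_{k,j}$. So $J$ contains no $E^+_{k,j'}$, and the Pr\"ufer angle $\vartheta^+$ started from $0$ at $x=k$ satisfies $\vartheta^+(T,\lambda_2)-\vartheta^+(T,\lambda_1)<\pi$. Since the flow preserves order and commutes with adding $\pi$,
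\[
|\vartheta(T,\lambda)-\vartheta(k,\lambda)-\vartheta^+(T,\lambda)|<\pi .
\]
Hence $\Delta(T)\le\Delta(k)+3\pi$, which proves the claim.

Let $V_0\in[0,\delta_1]$ be the mean of $V$, and put $\alpha(x)=\int_0^x(V-V_0)$. Conjugation by $\operatorname{diag}(e^{i\alpha},e^{-i\alpha})$, which is the identity at both endpoints, turns $H_w+V-V_0$ into $H_{\widetilde w}$. Also $\|\widetilde w-w\|\le2MT\delta_1=\delta$.

For $C_0$ large we have $\rho\le\rho_1/(4T)$. Let $u,\lambda,y$ be as in \eqref{eq:descent}. By the claim, $H_u$ has at most $C$ eigenvalues within $\rho_1/4$ of $\lambda$. By \eqref{eq:nu}, $\nu_u$ gives mass at most $C$ to this neighborhood and at most $CT$ to every unit interval. So \eqref{eq:thouless} yields
\[
\partial_y\ell_u(\lambda+iy)\le\frac Cy+\frac{CTy}{\rho_1^2}\le\frac{2C}{y}.\qedhere
\]
\end{proof}

\subsection{Strength and Barriers}
By Lemma~\ref{l:basic}(a), we can fix $\tau_*\ge2M+3$ such that
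\begin{equation}\label{eq:concat}
\ell_{uv}(z)\ge\ell_u(z)+\ell_v(z)-2t\qquad\text{if }z=\lambda+ie^{-t},\ t\ge\tau_*.
\end{equation}
Put $C_1=C_0+4$ and $C_2=6(C_1+1)$.

\begin{definition}
Let $\lambda\in\bbR$ and $\tau\ge\tau_*$. A word $w$ has \emph{strength $G$ at $(\lambda,\tau)$} if
\[
\ell_u(\lambda+ie^{-t})\ge G-C_1t
\]
for every $t\ge\tau$ and every word $u$ that has a subword within distance $e^{-\tau}$ of $w$. It is a \emph{barrier at $(\lambda,\tau)$} if every solution of \eqref{eq:ode} on $[0,|w|]$ with $z=\lambda$ satisfies $\min\|U\|\le e^{-\tau}\max\|U\|$.
\end{definition}

Both properties pass to any word that contains $w$. Strength persists when $G$ is decreased or $\tau$ is increased, and a barrier remains one when $\tau$ is decreased. By \eqref{eq:concat} and $\ell\ge0$, to establish strength $G$ it suffices to check that
\begin{equation}\label{eq:suffices}
\ell_u(\lambda+ie^{-t})\ge G-C_0t\qquad\text{whenever }|u|=|w|,\ \|u-w\|\le e^{-\tau},\ t\ge\tau.
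\end{equation}

\begin{lemma}\label{l:barrier}
If $w$ has strength $G>C_2\tau$ at $(\lambda,\tau)$ and $3(|\lambda|+M)|w|\le e^\tau$, then $w$ is a barrier at $(\lambda,\tau)$.
\end{lemma}

\begin{proof}
Otherwise, some solution satisfies $e^{-\tau}<\|U\|\le1$ throughout $[0,|w|]$. Put $U^\perp=(-\overline{U_2},\overline{U_1})^\top/\|U\|^2$ and $B=[U,U^\perp]$. Then $\det B=1$ and $\|B^{\pm1}\|\le e^\tau$. Let $X$ be the matrix in \eqref{eq:ode}. The matrix $B^{-1}(XB-B')$ has zero first column and zero trace. Its only nonzero entry $\xi$ is given by $\xi U=XU^\perp-(U^\perp)'$. Both terms on the right have norm at most $\|X\|/\|U\|$, so $|\xi|\le2(|\lambda|+M)e^{2\tau}$. It follows that
\[
\|A_\lambda(y,x,w)\|=\left\|B(y)\begin{bmatrix}1&\int_x^y\xi\\0&1\end{bmatrix}B(x)^{-1}\right\|\le e^{5\tau}.
\]
By \eqref{eq:dyson}, $\ell_w(\lambda+ie^{-6\tau})\le5\tau+\log3\le6\tau$. But the strength of $w$ gives $\ell_w(\lambda+ie^{-6\tau})\ge G-6C_1\tau>6\tau$, a contradiction.
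\end{proof}

\begin{lemma}\label{l:cover}
Let $R\ge1$ and $I\subseteq[-R,R]$. Let $\calF$ be a finite set of words of length at most $T$, each of which is a barrier at $(\lambda,\tau)$ for all $\lambda\in I$. If $\psi:\bbR\to\bbC$ is a periodic concatenation of words from $\calF$, then
\[
N(\Sigma(\psi)\cap I,e^{-\tau})\le C(\#\calF)^3RT.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in\Sigma(\psi)\cap I$. By (B), there are a solution $U$ and a point $x_0$ with $\max\|U\|=\|U(x_0)\|=1$. Let $v_1v_2v_3$ be three consecutive words of the concatenation, with $x_0$ in $v_2$. There are points $x_-$ in $v_1$ and $x_+$ in $v_3$ with $\|U(x_\pm)\|\le e^{-\tau}$. By \eqref{eq:gronwall}, $\|U\|\le e^{M-\tau}$ within distance one of $x_\pm$, and $\|U\|\ge e^{-M}$ within distance one of $x_0$. In particular, $|x_\pm-x_0|>2$.

Let $\chi$ be the piecewise linear cutoff that equals one on $[x_-+1,x_+-1]$ and vanishes outside $[x_-,x_+]$. Then
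\[
\|(\Lambda_\psi-\lambda)\chi U\|_{L^2}\le e^{2M-\tau}\|\chi U\|_{L^2}.
\]
So $\lambda$ is within $e^{2M-\tau}\le1$ of an eigenvalue of $H_{v_1v_2v_3}$. There are at most $(\#\calF)^3$ such operators, and each has at most $CRT$ eigenvalues in $[-R-1,R+1]$.
\end{proof}

\subsection{Period Doubling}
Fix a sequence $(\tau_n)_{n\ge1}$ such that
\begin{equation}\label{eq:tau}
\tau_n\ge n^3,\qquad\tau_{n+1}-\tau_n\ge n^2,\qquad\sum_n2^{-n}\tau_n<\infty,
\end{equation}
and put
\[
r_n=e^{-\tau_n},\qquad S_n=\sum_{j\ge n}2^{n-j}\tau_j,\qquad C_3=2C_1+2+C_2.
\]
Then $r_{n+1}\le r_n/2$, $S_n\ge\tau_n$, and $2^{-n}S_n\to0$. Choose $n_*$ so that, for all $n\ge n_*$,
\begin{equation}\label{eq:nstar}
n^3\ge\tau_*,\qquad3(n+M)4^n\le e^{n^3},\qquad6C_0(n+1)^24^{6n+6}\le e^{n^2}.
\end{equation}

Let $n_0\ge n_*$ and $s\ge0$, and let $w$ be a word with $|w|\le4^{n_0}$. Put $w_{n_0}=w$. Obtain $w_{n+1}$ by applying Lemma~\ref{l:separate} to $w_nw_n$ with $R=n+1$ and $\delta=\frac12e^{-\tau_n-s}$. We call $(w_n)_{n\ge n_0}$ the \emph{refinement of $w$ from $n_0$ with delay $s$}. Note that $|w_n|=2^{n-n_0}|w|\le4^n$ and $\|w_n\|=\|w\|$.

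\begin{lemma}\label{l:refine}
Let $n\ge m\ge n_0$ and $|\lambda|\le m$.
\begin{enumerate}
\item[(a)] $w_n$ is within $e^{-\tau_m-s}$ of a power of $w_m$.
\item[(b)] Suppose $w_m$ has strength $G>C_3(S_m+2s)$ at $(\lambda,\tau_m+s)$. Then $w_n$ has strength $2^{n-m}\big(G-C_3(S_m+2s)\big)$ at $(\lambda,\tau_n+s)$, and it is a barrier at $(\lambda,\tau_n)$.
\item[(c)] If $m>n_0$, then $w_m$ has strength $\frac12\ell_{w_m}(\lambda+3ie^{-\tau_m-s})$ at $(\lambda,\tau_m+s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by summing the sizes of the perturbations.

Consider the step from $w_j$ to $w_{j+1}$, with $|\lambda|\le j+1$, and put $\tau=\tau_{j+1}+s$. By \eqref{eq:tau} and \eqref{eq:nstar}, the number $\rho$ of Lemma~\ref{l:separate} is at least $3e^{-\tau}$. Let $\|u-w_{j+1}\|\le e^{-\tau}$ and $t\ge\tau$. Integrating \eqref{eq:descent} gives
\begin{equation}\label{eq:down}
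\ell_u(\lambda+ie^{-t})\ge\ell_u(\lambda+i\eta)-C_0t\qquad\text{for }e^{-\tau}\le\eta\le3e^{-\tau}.
\end{equation}
Taking $\eta=3e^{-\tau}$ and using Lemma~\ref{l:basic}(b) and \eqref{eq:suffices} proves (c).

Suppose now that $w_j$ has strength $G_j$ at $(\lambda,\tau_j+s)$. Both halves of $u$ are within $e^{-\tau_j-s}$ of $w_j$. So \eqref{eq:concat} gives $\ell_u(\lambda+ie^{-\tau})\ge2G_j-(2C_1+2)\tau$. By \eqref{eq:down} and \eqref{eq:suffices}, $w_{j+1}$ has strength
\[
G_{j+1}=2G_j-(2C_1+2)(\tau_{j+1}+s)
\]
at $(\lambda,\tau_{j+1}+s)$. Start from $G_m=G$, and use $\sum_{j\ge m}2^{m-j}(\tau_j+s)=S_m+2s$. We obtain
\[
G_n\ge2^{n-m}\big(G-C_3(S_m+2s)\big)+C_2(\tau_n+s).
\]
Part (b) now follows from Lemma~\ref{l:barrier} and \eqref{eq:nstar}.
\end{proof}

\section{Proof of the Main Result}\label{sec:proofs}

\subsection{The Inductive Step and Its Consequence}
A word $w$ has \emph{level} $n$ if $2^n\le|w|<2^{n+1}$. A word of level $n\ge n_*$ is \emph{good on} $I\subseteq[-n,n]$ if, for some $G>C_3S_n$, it has strength $G$ at $(\lambda,\tau_n)$ for all $\lambda\in I$. Every such word is good on the empty set. The following lemma enlarges the set of good energies while controlling every intermediate scale on the old set.

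\begin{lemma}\label{l:key}
There is a constant $C_4$ with the following property. Let $w$ be a word of level $n_0\ge n_*$ with $\|w\|\le M-r_{n_0}$. Let $1\le R\le n_0$, and suppose $w$ is good on $I\subseteq[-R,R]$. Let $m_n\to\infty$ be a nondecreasing sequence with $m_{n_0}\ge C_4R$. For every sufficiently large $L\in\bbN$, there is a word $w'$ of length $L|w|$ and level $n'>n_0$ such that:
\begin{enumerate}
\item[(a)] $w'$ begins with $ww$, ends with $w$, and satisfies $\|w'-w^L\|\le3r_{n_0}$;
\item[(b)] $w'$ is good on $[-R,R]$;
\item[(c)] for each $n_0\le n\le n'$, there is a periodic $\psi_n$ with
\[
\|\psi_n-(w')^\infty\|_\infty\le2r_n,\qquad N(\Sigma(\psi_n)\cap I,r_n)\le m_n2^n.
\]
\end{enumerate}
If $w^\infty$ is continuous, then so is $(w')^\infty$.
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Every continuous periodic function lies in some $\LP(\mathbf q)$, so it suffices to treat $\calX=\LP(\mathbf q)$. Let $\varphi_0$ be continuous with period $q=q_{j_0}$, and let $0<\varepsilon<1$. The dilation $\varphi\mapsto q\varphi(q\,\cdot)$ multiplies the spectrum by $q$, and \eqref{eq:dini} is preserved when $h$ is replaced by $h(\cdot/q)$. We may therefore assume that $\varphi_0$ has period one and that all $q_j$ are integers. Put $M=\|\varphi_0\|_\infty+1$.

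To choose $\tau_n$, note that $t\mapsto h(e^{-t})$ is nonincreasing and integrable on $[0,\infty)$. Let $s_n$ be the length of the interval on which it exceeds $2^{-n}$. Then $\sum2^{-n}s_n\le2\int_0^\infty h(e^{-t})\,dt<\infty$. Hence $\sum_n2^{-n}s_{n+k}<\infty$ for each fixed $k$, and the same is true if $k=k(n)$ increases to infinity slowly enough. Put $\tau_n=s_{n+k(n)}+n^3$. Then \eqref{eq:tau} holds and $2^nh(r_n)\le2^{-k(n)}\to0$. Consequently,
\[
m_n=\min\Big\{n,\ \inf_{j\ge n}\big(2^jh(r_{j-1})\big)^{-1/2}\Big\}
\]
is nondecreasing and tends to infinity.

We construct words $w^{(k)}$, $k\geq1$, of strictly increasing levels $l_k$, whose lengths are among the $q_j$. We require that $l_k\ge\max(n_*,k)$, that $m_{l_k}\ge C_4k$, and that $w^{(k)}$ is good on $I_k$. Here $I_1=\emptyset$, and $I_k=[1-k,k-1]$ for $k\ge2$.

Let $w^{(1)}$ be the restriction of $\varphi_0$ to $[0,q_j]$, with $j$ so large that these requirements hold and $8r_{l_1}<\varepsilon$. Given $w^{(k)}$, obtain $w^{(k+1)}$ from Lemma~\ref{l:key} with $I=I_k$, $R=k$, and $L=q_j/|w^{(k)}|$ for a sufficiently large $j$. The hypothesis on the norm holds at every step because $3\sum_kr_{l_k}\le6r_{l_1}<1$. The functions $\varphi_k=(w^{(k)})^\infty$ converge uniformly to some $\varphi\in\calX$, and
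\[
\|\varphi-\varphi_k\|_\infty\le6r_{l_k},\qquad\|\varphi-\varphi_0\|_\infty<\varepsilon.
\]

Fix $R>0$. Let $k\ge R+2$ and $l_k\le n\le l_{k+1}$. The function $\psi_n$ from the $k$th step satisfies $\|\varphi-\psi_n\|_\infty\le8r_n<1$. By (A), $\Sigma_R(\varphi)$ lies within $8r_n$ of $\Sigma(\psi_n)\cap I_k$. Thus
\begin{equation}\label{eq:allscales}
N(\Sigma_R(\varphi),r_n)\le17m_n2^n\qquad\text{for all large }n.
\end{equation}
For $r_n\le r\le r_{n-1}$, this gives
\[
h(r)N(\Sigma_R(\varphi),r)\le17m_n2^nh(r_{n-1})\le17\big(2^nh(r_{n-1})\big)^{1/2}\to0,
\]
which is \eqref{eq:main}.

Since $m_n\le n$, \eqref{eq:allscales} also shows that $\Sigma(\varphi)$ has zero Lebesgue measure. By Lemma~\ref{l:key}(a), $\varphi$ coincides with $\varphi_k$ on $[-|w^{(k)}|,2|w^{(k)}|]$ for every $k$. So $\Lambda_\varphi$ has no eigenvalues, by (C), and in particular its spectrum has no isolated points. Hence $\Sigma(\varphi)$ is a generalized Cantor set and the spectral type is purely singular continuous.
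\end{proof}

\subsection{Opening Gaps Uniformly}
The proof of Lemma~\ref{l:key} needs two more ingredients. In the first, the constants are independent of the word and of its length.

\begin{lemma}\label{l:gap}
Let $R\ge1$ and $0<\delta\le1$. There are a continuous function $\beta$ supported in $(0,1)$ with $0\le\beta\le\delta$, an integer $K\ge2$, and $\varepsilon_0>0$ with the following property. For a word $v$ with $\|v\|\le M-\delta$, put
\begin{equation}\label{eq:Wp}
W_1=v,\qquad W_p=(v+\beta)v^{p-1}\quad(2\le p\le K).
\end{equation}
Then for every $\lambda\in[-R,R]$, there is $p$ with $|\tr A_\lambda(W_p)|\ge2+\varepsilon_0$.
\end{lemma}

\begin{proof}
Take $\beta\not\equiv0$ supported in $(0,\kappa)$, where $\kappa(R+M)$ is small, and put $\beta_0=\int\beta$. Let $X=A_\lambda(v)$ and $g=X^{-1}A_\lambda(v+\beta)\in\mathrm{SU}(1,1)$. Put $Y=\left[\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right]$. By variation of parameters,
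\[
g-\mathrm{Id}=\int_0^\kappa\beta(x)A_\lambda(x,0,v)^{-1}\,Y\,A_\lambda(x,0,v+\beta)\,dx=\beta_0\big(Y+O(\kappa(R+M))\big),
\]
uniformly in $v$ and $\lambda$. Since $\det Y=-1$, we can fix $\kappa$ so that
\[
\tr g=2-\det(g-\mathrm{Id})\ge2+\beta_0^2/2.
\]

For $p\ge2$ we have $A_\lambda(W_p)=X^pg$. The real numbers $t_p=\tr(X^pg)$ satisfy
\[
t_{p+1}=\xi t_p-t_{p-1},\qquad\xi=\tr X.
\]
Choose $\theta\in(0,1)$ with $\theta(2+\beta_0^2/2)=2+\beta_0^2/4$. If $|\xi|\le2$, every nonzero real solution of this recursion has $|t_p|>\theta|t_0|$ for some $p\ge2$. Indeed, for $|\xi|<2$ the solution is almost periodic, and for $|\xi|=2$ its modulus is that of an affine function of $p$.

For each $p$, this inequality is an open condition on $(\xi,t_0,t_1)$ that is homogeneous in $(t_0,t_1)$. By compactness of $[-2,2]\times\{t_0^2+t_1^2=1\}$, there are $K$ and $0<\varepsilon_0\le\beta_0^2/4$ such that, whenever $|\xi|\le2+\varepsilon_0$, it holds for some $2\le p\le K$. For that $p$ we have $|t_p|>2+\varepsilon_0$. If instead $|\xi|>2+\varepsilon_0$, then $W_1$ has the required property.
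\end{proof}

The second ingredient is a standard cone estimate.

\begin{lemma}\label{l:cone}
For each $\varepsilon_0>0$, there is $\varepsilon_1\in(0,1)$ with the following property. If $X\in\mathrm{SU}(1,1)$, $|\tr X|\ge2+\varepsilon_0$, and $X_1,\dots,X_k$ are complex matrices with $\|X_j-X\|\le\varepsilon_1/\|X\|$, then $\|X_k\cdots X_1\|\ge e^{\varepsilon_1k}$.
\end{lemma}

\begin{proof}
The eigenvalues $\mu^{\pm1}$ of $X$ are real, with $|\mu|\ge1+\varepsilon_0/2$. The corresponding spectral projections $\Pi_\pm=\pm(X-\mu^{\mp1})/(\mu-\mu^{-1})$ have norm at most $B\|X\|$, where $B$ depends only on $\varepsilon_0$. Put $\Phi(f)=\|\Pi_+f\|-\|\Pi_-f\|$. For $\varepsilon_1$ small,
\[
\Phi(X_jf)\ge(|\mu|-2B\varepsilon_1)\|\Pi_+f\|-(|\mu|^{-1}+2B\varepsilon_1)\|\Pi_-f\|\ge e^{\varepsilon_1}\Phi(f).
\]
Start from a unit vector in the range of $\Pi_+$, and use $\Phi(f)\le\|f\|$.
\end{proof}

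\subsection{Proof of Lemma~\ref{l:key}}
\mbox{}

\medskip
\textbf{Step 1: Choice of parameters.}
Let $(v_n)_{n\ge n_0}$ be the refinement of $w$ from $n_0$ with delay $0$, so that $v_n$ has level $n$. By Lemma~\ref{l:refine}(b), there is $\gamma>0$ such that
\begin{equation}\label{eq:base}
v_n\text{ has strength }\gamma2^n\text{ and is a barrier at }(\lambda,\tau_n)\quad\text{for all }n\ge n_0,\ \lambda\in I.
\end{equation}
Take $\beta,K,\varepsilon_0$ from Lemma~\ref{l:gap} with $\delta=r_{n_0}$, and take $\varepsilon_1$ from Lemma~\ref{l:cone}. Only now do we choose a large integer $n_1>n_0$. Define $W_1,\dots,W_K$ by \eqref{eq:Wp} with $v=v_{n_1}$. Each of these words contains $v$.

Call an energy $\lambda\in[-R,R]$ \emph{fast} if $\ell_v(\lambda+3ir_{n_1})\ge4C_3S_{n_1}$, and \emph{slow} otherwise. At a slow energy, Lemma~\ref{l:basic}(c) and $S_{n_1}\ge\tau_{n_1}$ bound all transfer matrices of $v$ by $e^{CS_{n_1}}$. By \eqref{eq:gronwall}, adding $\beta$ changes this bound by at most a factor $e^{2M}$. So there is $C_5\ge1$ such that, for slow $\lambda$ and all $x,y,p$,
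\begin{equation}\label{eq:Q}
\|A_\lambda(y,x,W_p)\|\le Q:=e^{C_5KS_{n_1}}.
\end{equation}
Put $s=4\log Q=4C_5KS_{n_1}$. We take $n_1$ so large that
\begin{equation}\label{eq:n1}
K2^{n_1+1}\le\min\{4^{n_1},\varepsilon_1Q/4\},\qquad
\gamma2^{n_1}>C_3(S_{n_1}+2s),\qquad
m_{n_1}\ge C_4(K+2)^4R.
\end{equation}
This is possible because $K,\varepsilon_1,\gamma$ do not depend on $n_1$, while $S_n\ge n^3$, $2^{-n}S_n\to0$, and $m_n\to\infty$.

Since $|W_p|\le K2^{n_1+1}\le4^{n_1}$, we may let $(W_{p,n})_{n\ge n_1}$ be the refinement of $W_p$ from $n_1$ with delay $s$. For $\lambda\in I$, the word $W_p$ inherits from $v$ the strength $\gamma2^{n_1}$ at $(\lambda,\tau_{n_1}+s)$. By \eqref{eq:n1} and Lemma~\ref{l:refine}(b),
\begin{equation}\label{eq:oldwindow}
W_{p,n}\text{ is a barrier at }(\lambda,\tau_n)\quad\text{for all }n\ge n_1,\ \lambda\in I.
\end{equation}

\medskip
\textbf{Step 2: Growth in the new window.}
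Put $\gamma'=\varepsilon_12^{-n_1}$. We claim that, for every $\lambda\in[-R,R]$ and $n\ge n_1$, one of the words
\[
v_n,\ W_{1,n},\dots,W_{K,n}
\]
has strength $\gamma'2^n$ at $(\lambda,\tau_n+s)$.

Suppose $\lambda$ is fast. By Lemma~\ref{l:refine}(c), $v_{n_1}$ has strength $2C_3S_{n_1}$ at $(\lambda,\tau_{n_1})$. By Lemma~\ref{l:refine}(b), $v_n$ has strength $2^{n-n_1}C_3S_{n_1}\ge\gamma'2^n$ at $(\lambda,\tau_n)$, which suffices.

Suppose $\lambda$ is slow. By Lemma~\ref{l:gap}, choose $p$ so that $X=A_\lambda(W_p)$ has $|\tr X|\ge2+\varepsilon_0$. Let $\|u-W_{p,n}\|\le e^{-\tau_n-s}$, and let $z=\lambda+ie^{-t}$ with $t\ge\tau_n+s$. By Lemma~\ref{l:refine}(a), $u$ is a concatenation of $2^{n-n_1}$ words $u_j$ with
\[
\|u_j-W_p\|\le2e^{-\tau_{n_1}-s}\le Q^{-4}.
\]
Also $|z-\lambda|\le Q^{-4}$. So \eqref{eq:dyson}, \eqref{eq:Q}, and \eqref{eq:n1} give
\[
\|A_z(u_j)-X\|\le4Q^{-2}|W_p|\le\varepsilon_1/Q\le\varepsilon_1/\|X\|.
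\]
By Lemma~\ref{l:cone} and \eqref{eq:ell}, $\ell_u(z)\ge\varepsilon_12^{n-n_1}-\log3$. In view of \eqref{eq:suffices}, $W_{p,n}$ has the required strength.

\medskip
\textbf{Step 3: The new word.}
Put $P=K(K+1)/2$. Given a large $L$, let $n_2$ be the largest integer with $(P+1)2^{n_2-n_0}\le L-3$. Then $n_2\to\infty$ as $L\to\infty$, and we assume $n_2>n_1$. Write
\[
L-3=P2^{n_2-n_0}+\sum_{j=n_0}^{n_2}d_j2^{j-n_0},\qquad d_{n_2}\ge1,\quad d_j\in\{0,1\}\text{ for }j<n_2,
\]
and define
\[
w'=w\,w\;W_{1,n_2}\cdots W_{K,n_2}\;v_{n_2}^{d_{n_2}}\,v_{n_2-1}^{d_{n_2-1}}\cdots v_{n_0}^{d_{n_0}}\;w .
\]
Since $|v_j|=2^{j-n_0}|w|$ and $|W_{p,n_2}|=p2^{n_2-n_0}|w|$, we have $|w'|=L|w|$. The level $n'$ of $w'$ satisfies
\begin{equation}\label{eq:level}
2^{n_2+1}\le2^{n'}\le|w'|\le(4P+10)2^{n_2}.
\end{equation}

Each $v_j$ is within $r_{n_0}$ of a power of $w$. So each $W_p$ is within $2r_{n_0}$ of such a power, and each $W_{p,n_2}$ is within $3r_{n_0}$. This proves (a). Neither refinement nor the addition of $\beta$ affects continuity or the values at the endpoints. Hence $(w')^\infty$ is continuous if $w^\infty$ is.

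By Step 2, $w'$ has strength $\gamma'2^{n_2}$ at $(\lambda,\tau_{n_2}+s)$ for all $\lambda\in[-R,R]$. The numbers $s,\gamma',P$ do not depend on $L$. So, for large $L$, \eqref{eq:tau} and \eqref{eq:level} give
\[
\tau_{n_2}+s\le\tau_{n_2+1}\le\tau_{n'},\qquad\gamma'2^{n_2}\ge\frac{\gamma'2^{n'}}{4P+10}>C_3S_{n'}.
\]
This proves (b).

\medskip
\textbf{Step 4: Covering at every scale.}
For $n_0\le n\le n_2$, put
\[
Z_n=v_n\,v_{n-1}^{d_{n-1}}\cdots v_{n_0}^{d_{n_0}}\,www .
\]
This word contains $v_n$, and $|Z_n|\le4|v_n|\le2^{n+3}$. In $(w')^\infty$, replace each displayed factor $v_j$ with $j\ge n$ by the power of $v_n$ of the same length. By Lemma~\ref{l:refine}(a), the error is at most $r_n$. In each period, the last of these copies of $v_n$ combines with the remaining factors and with the first two factors of the next period to form $Z_n$. We now distinguish three ranges of $n$.

\smallskip
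\emph{Case 1: $n_0\le n<n_1$.} Replace each $W_{p,n_2}$ by a power of $W_p$. Then replace each $v_{n_1}$ in these words by a power of $v_n$, keeping the terms $\beta$. The error is at most $r_{n_1}+r_n\le2r_n$. The resulting $\psi_n$ is a periodic concatenation of the three words
\[
v_n,\qquad(v_n+\beta)v_n,\qquad Z_n.
\]
Each contains $v_n$, so by \eqref{eq:base} each is a barrier at $(\lambda,\tau_n)$ for $\lambda\in I$. Lemma~\ref{l:cover} gives $N(\Sigma(\psi_n)\cap I,r_n)\le CR2^n$.

\smallskip
\emph{Case 2: $n_1\le n\le n_2$.} Replace each $W_{p,n_2}$ by a power of $W_{p,n}$, with error at most $r_n$. The resulting $\psi_n$ is a periodic concatenation of $v_n$, $Z_n$, and $W_{1,n},\dots,W_{K,n}$. These words have length at most $K2^{n+3}$, and they are barriers by \eqref{eq:base} and \eqref{eq:oldwindow}. Lemma~\ref{l:cover} gives $N(\Sigma(\psi_n)\cap I,r_n)\le C(K+2)^4R2^n$.

\smallskip
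\emph{Case 3: $n_2<n\le n'$.} Take $\psi_n=(w')^\infty$. By (b), Lemma~\ref{l:barrier}, and \eqref{eq:nstar}, $w'$ is a barrier at $(\lambda,\tau_{n'})$ for $\lambda\in I$, and hence at $(\lambda,\tau_n)$. Lemma~\ref{l:cover} and \eqref{eq:level} give the same bound as in Case 2.

\smallskip
Let $C_4$ exceed the constants $C$ in these bounds, which depend only on $M$. Then (c) follows from $m_{n_0}\ge C_4R$ in Case 1, and from \eqref{eq:n1} in Cases 2 and 3. \qed

\section{Sharpness and Generic Behavior}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Put $M=\|\varphi\|_\infty+1$, and let $w_T$ be the restriction of $\varphi$ to $[0,T]$. Lemma~\ref{l:thouless} and \eqref{eq:ell} hold with the same proofs for bounded measurable data. Integrating \eqref{eq:thouless} over $0<y<1$ gives
\[
\int\log^+\frac1{|t-\lambda|}\,d\nu_{w_T}(t)\le\ell_{w_T}(\lambda+i)-\ell_{w_T}(\lambda)\le(1+M)T .
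\]
By \eqref{eq:nu}, the measures $\nu_{w_T}/T$ have a vague limit point as $T\to\infty$. Let $\mu$ be its restriction to $[-R,R]$. Its mass is $\mu_0\ge2(R-\|\varphi\|_\infty)/\pi>0$. By lower semicontinuity,
\begin{equation}\label{eq:potential}
\int_0^1\mu([\lambda-r,\lambda+r])\,\frac{dr}r=\int\log^+\frac1{|t-\lambda|}\,d\mu(t)\le1+M\qquad\text{for all }\lambda\in\bbR.
\end{equation}

We check that $\mu$ is supported on $\Sigma_R(\varphi)$. Let $0<d<\operatorname{dist}(\lambda,\Sigma(\varphi))$. If $H_{w_T}$ had three eigenvalues in $[\lambda-d,\lambda+d]$, some nonzero combination $f$ of their eigenfunctions would vanish at both endpoints. Extended by zero, it would satisfy $\|(\Lambda_\varphi-\lambda)f\|\le d\|f\|$, which is impossible. So $\nu_{w_T}([\lambda-d,\lambda+d])\le4$ by \eqref{eq:nu}, and $\mu$ vanishes near $\lambda$.

(a) Partition $\Sigma_R(\varphi)$ into $N(\Sigma_R(\varphi),r)$ Borel sets of diameter at most $r$. The Cauchy--Schwarz inequality gives
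\[
\int\mu([\lambda-r,\lambda+r])\,d\mu(\lambda)\ge\frac{\mu_0^2}{N(\Sigma_R(\varphi),r)}.
\]
Together with \eqref{eq:potential}, this shows that
\[
\int_0^1\frac{dr}{r\,N(\Sigma_R(\varphi),r)}\le\frac{1+M}{\mu_0}.
\]
If $h(r)N(\Sigma_R(\varphi),r)$ is bounded as $r\downarrow0$, then \eqref{eq:dini} follows.

(b) By \eqref{eq:potential}, for each $\lambda$,
\[
\mu([\lambda-r,\lambda+r])\log\frac1r\le\int_{|t-\lambda|\le r}\log\frac1{|t-\lambda|}\,d\mu(t)\longrightarrow0\qquad\text{as }r\downarrow0.
\]
By Egorov's theorem, the convergence is uniform on a set $E\subseteq\Sigma_R(\varphi)$ with $\mu(E)>0$. Thus, for every $\varepsilon>0$, all sufficiently short intervals $J$ that meet $E$ satisfy $\mu(J)\le\varepsilon h(|J|)$. Hence $\calH^h(\Sigma_R(\varphi))\ge\mu(E)/\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:generic}]
(a) Choose $t_k\downarrow0$ with $t_k<1/e$ and $h(t_k)\log(1/t_k)\le2^{-k}$. The gauge
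\[
\widetilde h(r)=\sum_{k:\,t_k\le r}h(t_k)
\]
satisfies \eqref{eq:dini}, and $\widetilde h(t_k)\ge h(t_k)$. By Theorem~\ref{t:main}, there is a dense set of $\varphi$ with $h(t_k)N(\Sigma_R(\varphi),t_k)\to0$ for all $R$.

For such a $\varphi$ and $j\in\bbN$, choose $r<1/j$ with $h(r)N(\Sigma_{j+1}(\varphi),r)<1/j$. By (A), every $\psi$ with $\|\psi-\varphi\|_\infty<r$ satisfies $h(r)N(\Sigma_j(\psi),r)<3/j$. For each $j$, the union of these balls is open and dense in $\calX$. The intersection of these unions over $j$ is the desired dense $G_\delta$ set.

(b) Let $\mathcal G$ be the set of $\varphi\in\calX$ such that, for every $j\in\bbN$, there are $T\ge j$ and a $T$-periodic $\psi\in\calX$ with $\|\varphi-\psi\|_\infty<j^{-T}$. This is a dense $G_\delta$ set.

Let $\varphi\in\mathcal G$, put $M=\|\varphi\|_\infty+1$, and take $j,T,\psi$ as above. By \eqref{eq:gronwall}, the discriminant of $\psi$ is bounded by $2e^{(M+1)T}$ on the strip $|\Im z|\le1$. By Cauchy's estimate, its derivative obeys the same bound on $\bbR$. So, by (B), each point of $\Sigma(\psi)$ lies in a subinterval of $\Sigma(\psi)$ of length $e^{-(M+1)T}$.

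Let $J$ be a bounded open interval that meets $\Sigma(\varphi)$, and put $r=j^{-T}$. For large $j$, (A) shows that the closed $r$-neighborhood of $\Sigma(\varphi)\cap J$ contains one of these subintervals. Hence $3rN(\Sigma(\varphi)\cap J,r)\ge e^{-(M+1)T}$, and
\[
\frac{\log N(\Sigma(\varphi)\cap J,r)}{\log(1/r)}\ge1-\frac{M+1+\log3}{\log j}.
\]
Thus every such set $\Sigma(\varphi)\cap J$ has upper box-counting dimension one.

The packing dimension of a set is the infimum, over countable covers by bounded sets, of the supremum of the upper box-counting dimensions of the covering sets \cite[Chapter~3]{Falconer}. By Baire's theorem, any such cover of $\Sigma(\varphi)$ has a member whose closure contains some nonempty $\Sigma(\varphi)\cap J$. So the packing dimension is one.
\end{proof}

The functions constructed in the proof of \cite[Theorem~1.2]{EFGL} lie within $(m+1)^{-T_m}$ of $T_m$-periodic functions, where $T_m\to\infty$. They therefore belong to $\mathcal G$, and their spectra have upper box-counting dimension and packing dimension one, as asserted in the introduction.

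\begin{thebibliography}{99}

\bibitem{Avila} A.~Avila, On the spectrum and Lyapunov exponent of limit periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 288 (2009), 907--918.

\bibitem{ALSZ} A.~Avila, Y.~Last, M.~Shamis, and Q.~Zhou, On the abominable properties of the almost Mathieu operator with well approximated frequencies, arXiv:2110.07974.

\bibitem{CdO} S.~L.~Carvalho and C.~R.~de Oliveira, Generic zero-Hausdorff and one-packing spectral measures, arXiv:2006.01685.

\bibitem{Craig} W.~Craig, Pure point spectrum for discrete almost periodic Schr\"odinger operators, \emph{Comm. Math. Phys.} 88 (1983), 113--131.

\bibitem{CS} W.~Craig and B.~Simon, Subharmonicity of the Lyaponov index, \emph{Duke Math. J.} 50 (1983), 551--560.

\bibitem{DF} D.~Damanik and J.~Fillman, Schr\"odinger operators with thin spectra, arXiv:2007.01402.

\bibitem{DFG} D.~Damanik, J.~Fillman, and A.~Gorodetski, Multidimensional almost-periodic Schr\"odinger operators with Cantor spectrum, arXiv:1809.02720.

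\bibitem{DFL} D.~Damanik, J.~Fillman, and M.~Luki\'c, Limit-periodic continuum Schr\"odinger operators with zero measure Cantor spectrum, \emph{J. Spectr. Theory} 7 (2017), 1101--1118.

\bibitem{DFW} D.~Damanik, J.~Fillman, and C.~Wang, Thin spectra and singular continuous spectral measures for limit-periodic Jacobi matrices, arXiv:2110.10113.

\bibitem{EFGL} B.~Eichinger, J.~Fillman, E.~Gwaltney, and M.~Luki\'c, Limit-periodic Dirac operators with thin spectra, \emph{J. Funct. Anal.} 283 (2022); arXiv:2203.12650.

\bibitem{EGL} B.~Eichinger, E.~Gwaltney, and M.~Luki\'c, Stahl--Totik regularity for Dirac operators, arXiv:2012.12889.

\bibitem{Falconer} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FGH} J.~Fillman, M.~N.~Gradner, and H.~J.~Hendricks, Thin spectra for periodic and ergodic word models, arXiv:2503.18691.

\bibitem{FL} J.~Fillman and Y.-S.~Lim, On the identification of certain classes of gap-rich sets, arXiv:2609.21029.

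\bibitem{GK} Z.~Gan and H.~Kr\"uger, Optimality of log H\"older continuity of the integrated density of states, arXiv:0906.3300.

\bibitem{Klopp} F.~Klopp, Inverse tunneling estimates and applications to the study of spectral statistics of random operators on the real line, \emph{J. Reine Angew. Math.} 690 (2014), 79--113.

\bibitem{LS} B.~M.~Levitan and I.~S.~Sargsjan, \emph{Sturm--Liouville and Dirac Operators}, Kluwer, 1991.

\bibitem{Poschel} J.~P\"oschel, Examples of discrete Schr\"odinger operators with pure point spectrum, \emph{Comm. Math. Phys.} 88 (1983), 447--463.

\bibitem{Stollmann} P.~Stollmann, Wegner estimates and localization for continuum Anderson models with some singular distributions, \emph{Arch. Math.} 75 (2000), 307--311.

\end{thebibliography}

\end{document}
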